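\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Psm}{\mathbb{P}^{sm}}
\newcommand{\Pdp}{\mathbb{P}^{dp}}
\newcommand{\NF}{\mathrm{NF}}
\begin{document}

\title{The lattice of topological normal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note strengthens a theorem of H. Clemens \cite{C}, which itself extends one of M. Green and P. Griffiths \cite{GG}. That theorem expresses the intersection number of two primitive classes on an even-dimensional projective manifold $W$ as the degree of a Poincar\'{e} bundle along their topological normal functions. It takes the classes as given. Suppose instead that one knows only the family of tori over the space of hyperplane sections, with its Poincar\'{e} bundle. Can one recover the whole primitive cohomology, as an integral lattice?

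Theorem \ref{main} says that one can. Let $W$ have any dimension $m\geq2$, even or odd, and take any embedding with non-zero vanishing cohomology. Then \textit{every} topological normal function is homotopic to that of \textit{exactly one} class in $H^{m}_{prim}(W;\Z)$, torsion included, and this bijection turns the intersection form into the degree of the Poincar\'{e} bundle. The hypothesis is necessary: without it the formula fails whenever the rational primitive cohomology is non-zero.

A normal function is required to satisfy a condition near the nodal hyperplane sections. Theorem \ref{free} shows that the condition is automatic if $W$ is embedded by the $d$-th power of a very ample bundle, for any $d\geq2$. The primitive lattice is then the group of homotopy classes of all continuous sections over the smooth locus. For $d=1$ we give a counterexample in each odd dimension $m\geq 3$; whether one exists in even dimension is left open. Theorem \ref{lower} carries these results over to primitive classes of every degree. Theorem \ref{classical} deduces that, for $m$ even, all admissible classical normal functions come from integral Hodge classes.

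The closest earlier results have rational coefficients. Schnell \cite{Sch} proved, under the same hypothesis, that a rational primitive class is determined by the cohomology class of its normal function. He also records Clemens' observation that this map is bijective over $\Q$ in sufficiently high degree, by Nori's connectivity theorem \cite{N} (see \cite{P}, \cite{O} for estimates of the degree). The rational form of the bijection in Theorem \ref{main} is also close to the decomposition theorem for the universal hyperplane section (\cite{BFNP}, \S 5). Over $\Z$, algebraic sections were determined by Woolf \cite{Wo} for Picard varieties of linear systems and by Sacc\`{a} (\cite{Sa}, Thm. 5.1) for cubic fourfolds, where the integral direct image sheaves are studied in \cite{DMS}. Smooth or continuous sections of Jacobian fibrations over a curve appear in \cite{FL} and \cite{KS}. The behavior of the Poincar\'{e} bundle at worse singular fibers is a different question, treated in \cite{BP}.

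\section{The Poincar\'{e} bundle in any dimension}

Let $W\subseteq\PP^{N}$ be a connected complex projective manifold of dimension $m\geq2$ that lies in no hyperplane. Let $\PP$ be the dual projective space, $X\subseteq W\times\PP$ the universal hyperplane section and $\chi:X\rightarrow\PP$ the projection. We write $X_{S}=\chi^{-1}(S)$, and $\Psm$ for the set of $t$ with $X_{t}$ smooth. Coefficients are integral unless indicated. Put
\[
H^{m}_{prim}(W)=\ker\left(H^{m}(W)\rightarrow H^{m}(X_{t})\right),\qquad t\in\Psm .
\]
Let $L$ be the local system on $\Psm$ with fibers $H^{m-1}(X_{t})/torsion$. It carries the unimodular form $(u,v)=\int_{X_{t}}u\cup v$ and contains the constant system $C=H^{m-1}(W)/torsion$. \textit{Our standing assumption is that the vanishing cohomology is non-zero}, that is,
\begin{equation}
b_{m-1}(X_{t})>b_{m-1}(W). \label{van}
\end{equation}

We use the following classical facts (\cite{La}; \cite{V}, Ch. 1--3; and \cite{Lo} for isolated singularities).

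1) For every $p\in\PP$ the manifold $W-X_{p}$ is affine. So $H^{q}(W,X_{p})$ is zero for $q<m$ and torsion-free for $q=m$.

2) The dual variety $D=\PP-\Psm$ is irreducible, so $H_{1}(\Psm)$ is finite. Under (\ref{van}) it is a hypersurface. The points $p$ for which the only singularity of $X_{p}$ is one node form a smooth, dense, Zariski open subset $D^{0}\subseteq D$. We put $\Pdp=\Psm\cup D^{0}$ and write $j:\Psm\rightarrow\Pdp$ for the inclusion.

3) Suppose $X_{p}$ has isolated singularities. Let $O$ be a small ball about $p$, in $\PP$ or in a linear subspace, and let $t\in O\cap\Psm$. Then $X_{p}\subseteq X_{O}$ is a homotopy equivalence, and up to homotopy $X_{O}$ arises from $X_{t}$ by attaching $m$-cells. If $p\in D^{0}$ there is one cell, attached along the vanishing cycle. We denote its Poincar\'{e} dual by $\delta\in L_{t}$. The local monodromy is
\[
Tu=u\pm(u,\delta)\delta ,
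\]
and $(\delta,\delta)=\pm2$ if $m$ is odd.

4) The loops about $D^{0}$ generate $\pi_{1}(\Psm)$, and the vanishing cycles are conjugate up to sign. If $R\subseteq L$ is their span, the hard Lefschetz theorem gives an orthogonal decomposition $L_{\Q}=C_{\Q}\oplus R_{\Q}$.

The next lemma also follows from Schnell's study of vanishing lattices in \cite{Sch}. We give a direct proof.

\begin{lemma}
\label{prim}Let $p\in D^{0}$, with $O$, $t$, $\delta$, $T$ as in 3). Then $\delta$ is a non-zero indivisible element of $L_{t}$, we have $(T-1)L_{t}=\Z\delta$, and $H^{m}(X_{O})\rightarrow H^{m}(X_{t})$ is injective.
\end{lemma}

\begin{proof}
For $m$ odd the first assertion follows from $(\delta,\delta)=\pm2$. For $m$ even, $R_{\Q}$ is a non-zero symplectic space, so $R$ has rank at least $2$. Suppose that $\delta\in\ell L_{t}$ for a prime $\ell$. Then all vanishing cycles lie in $\ell L_{t}$, and the formula for $T$ shows that $\pi_{1}(\Psm)$ acts trivially on $R/\ell R$. Since the vanishing cycles are conjugate up to sign, $R/\ell R$ is cyclic, a contradiction.

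By unimodularity, $u\mapsto(u,\delta)$ now maps $L_{t}$ onto $\Z$. This gives the second assertion. It also says that $H^{m-1}(X_{t})\rightarrow H^{m}(X_{O},X_{t})=\Z$ is onto, which gives the third.
\end{proof}

Let $\mathcal{L}$ be the flat real vector bundle defined by $L$, with connection $\nabla$. As in \cite{C}, form the torus bundles
\[
J=\mathcal{L}/L,\qquad J^{\vee}=\mathcal{L}^{\vee}/L^{\vee}.
\]
We identify them by $v\mapsto v^{\vee}=(v,\cdot)$, and write $\langle\,\cdot\,|\,\cdot\,\rangle$ for the pairing of $\mathcal{L}$ with $\mathcal{L}^{\vee}$. The \textit{Poincar\'{e} bundle} $\mathcal{P}$ on $J\times_{\Psm}J^{\vee}$ is the quotient of the trivial complex line bundle on $\mathcal{L}\times_{\Psm}\mathcal{L}^{\vee}$ by the action
\[
(\lambda,\mu)\cdot(x,y,z)=\left(x+\lambda,\ y+\mu,\ e^{2\pi i\langle\lambda|y\rangle}z\right)
\]
of $L\oplus L^{\vee}$. The connection $d-2\pi i\langle x|dy\rangle$ descends to $\mathcal{P}$ and has Chern form $\langle dx|dy\rangle=\sum dx_{i}\wedge dy_{i}$. Along $x=0$ and along $y=0$, the section $z=1$ is a flat trivialization. None of this needs a complex structure on $J$, so the parity of $m$ plays no role.

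\section{Topological normal functions and their pairing}

The sheaf of smooth (or continuous) sections of $J$ is the quotient of a fine sheaf by $L$. A section is null-homotopic exactly when it lifts to $\mathcal{L}$. So the group of homotopy classes of sections of $J$ is $H^{1}(\Psm;L)$.

Call a smooth section of $J$ a \textit{topological normal function} if each $p\in D^{0}$ has a neighborhood $O$ such that the section lifts to $\mathcal{L}$ over $O\cap\Psm$. The homotopy classes of these form the group
\begin{equation}
\NF=\ker\left(H^{1}(\Psm;L)\rightarrow H^{0}(D^{0};R^{1}j_{\ast}L)\right)=H^{1}(\Pdp;j_{\ast}L). \label{NF}
\end{equation}
For $m$ even, Clemens extends $J$ to a family $\hat{J}$ over $\Pdp$, the quotient of a real vector bundle by $j_{\ast}L$. By the same argument, $\NF$ is then the group of homotopy classes of sections of $\hat{J}$ over all of $\Pdp$.

Fix a general line $B\subseteq\PP$ and put $B^{sm}=B\cap\Psm$. Let $\alpha',\alpha''$ be topological normal functions. Subtracting cut-off multiples of local lifts, we deform their restrictions to $B^{sm}$ so that they vanish near $B\cap D$. Then $(\alpha',\alpha''^{\vee})^{\ast}\mathcal{P}$ is trivialized near these points, and so extends to $B$. Its degree is the integer
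\begin{equation}
\deg(\alpha',\alpha'')=\int_{B}\left\langle \nabla\alpha'\,|\,\nabla\alpha''^{\vee}\right\rangle . \label{deg}
\end{equation}
By Stokes' theorem, such an integral of two closed forms with compact support in $B^{sm}$ depends only on their classes in $H^{1}(B^{sm};L_{\R})$. Hence $\deg$ is a bilinear form on $\NF$. For $m$ even it is the number $\langle\varepsilon\,|\,c_{1}(s^{\ast}\mathcal{P})\rangle$ of \cite{C}, because the deformation can be made inside $\hat{J}$, and the extended Poincar\'{e} bundle is trivialized along the zero section.

Now let $\eta\in H^{m}_{prim}(W)$, and represent it by an integral cocycle. Choose a locally finite open cover $\{O_{a}\}$ of $\Psm$ and integral cochains $\beta_{a}$ on $X_{O_{a}}$ whose coboundaries are the pull-back of this cocycle. The differences $\beta_{b}-\beta_{a}$ define sections $c_{ab}$ of $L$ over $O_{a}\cap O_{b}$. If $\{\rho_{a}\}$ is a partition of unity, the formulas
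\begin{equation}
\alpha_{\eta}=\sum\nolimits_{a}\rho_{a}c_{ab}\mod L\qquad\text{on }O_{b} \label{alpha}
\end{equation}
define a section of $J$. Its class $[\alpha_{\eta}]\in H^{1}(\Psm;L)$ is that of the \v{C}ech cocycle $\{c_{ab}\}$. This is the class given by the Leray spectral sequence, so it is independent of the choices, and $\nabla\alpha_{\eta}$ represents the class of the form $\omega_{\eta}$ of \cite{C}. Thus (\ref{alpha}) is Clemens' construction, carried out with integral cochains in order to retain the torsion.

\begin{lemma}
\label{ext}For $\eta\in H^{m}_{prim}(W)$ and $O$ a small ball about any point of $\Pdp$, the pull-back of $\eta$ to $X_{O}$ is zero. In particular $[\alpha_{\eta}]\in\NF$.
\end{lemma}

\begin{proof}
The class vanishes on a smooth fiber, hence on $X_{O}$ by Lemma \ref{prim}. So over $O\cap\Psm$ the class $[\alpha_{\eta}]$ can be computed from a cover with a single member, and is zero.
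\end{proof}

Here is the main result.

\begin{theorem}
\label{main}Let $W\subseteq\PP^{N}$ be a projective manifold of dimension $m\geq2$ satisfying (\ref{van}). Then
\[
H^{m}_{prim}(W;\Z)\longrightarrow\NF,\qquad\eta\mapsto[\alpha_{\eta}]
\]
is an isomorphism of groups, and for all $\eta',\eta''\in H^{m}_{prim}(W;\Z)$,
\begin{equation}
\int_{W}\eta'\wedge\eta''=\deg\left(\alpha_{\eta'},\alpha_{\eta''}\right). \label{formula}
\end{equation}
\end{theorem}

Assumption (\ref{van}) is implicit in the construction of $\hat{J}$ in \cite{C}, and it cannot be dropped. If it fails, then $L=C$ by 1), so $H^{1}(\Psm;L)=0$ by 2), and every degree is zero. But the intersection form on $H^{m}_{prim}(W;\Q)$ is non-degenerate. So (\ref{formula}) is then false unless this space is zero. It is false, for instance, for an even-dimensional quadric.

\section{Proof of the theorem}

We begin with (\ref{formula}). For $m$ even this is Clemens' theorem, and the argument below is a variant of his integration over the fibers of a pencil.

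Represent $\eta',\eta''$ by closed forms, and let $\eta$ stand for either one, pulled back to the manifold $X_{B}$. By Lemma \ref{ext} we can cover $B$ by finitely many discs $O_{a}$ so that $\eta=d\beta_{a}$ on $X_{O_{a}}$. We arrange that each point of $B\cap D$ lies in the closure of only one disc. Take a partition of unity $\{\rho_{a}\}$ and set $\hat{\eta}=\eta-d\left(\sum\rho_{a}\beta_{a}\right)$. Over $O_{b}$,
\[
\hat{\eta}=\sum\nolimits_{a}d\rho_{a}\wedge(\beta_{b}-\beta_{a}).
\]
Let $c_{ab}$ be the section of $L_{\R}$ defined by $\beta_{b}-\beta_{a}$. The forms $\sum_{a}d\rho_{a}\otimes c_{ab}$ patch to a closed form $\omega$ with compact support in $B^{sm}$. It has the same class in $H^{1}(B^{sm};L_{\R})$ as $\nabla\alpha_{\eta}$, by (\ref{alpha}). Since an $(m-1)$-form commutes with an $m$-form,
\[
\hat{\eta}'\wedge\hat{\eta}''=\sum\nolimits_{a,e}d\rho_{a}\wedge d\rho_{e}\wedge(\beta''_{b}-\beta''_{e})\wedge(\beta'_{b}-\beta'_{a}).
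\]
The integral of this form over the fibers is $\langle\omega'|\omega''^{\vee}\rangle$. The map $X_{B}\rightarrow W$ has degree one, so
\[
\int_{W}\eta'\wedge\eta''=\int_{X_{B}}\hat{\eta}'\wedge\hat{\eta}''=\int_{B}\langle\omega'|\omega''^{\vee}\rangle=\deg(\alpha_{\eta'},\alpha_{\eta''}).
\]

A pencil is not enough for the bijectivity. A general pencil of plane cubics has a group of sections of rank $8$, although $H^{2}_{prim}(\PP^{2})=0$. We use a net instead. The global step in the next proof is familiar from the topological Radon transform \cite{Br}. The essential point is that deleting the fibers that are worse than nodal changes nothing, even over $\Z$.

\begin{lemma}
\label{net}Let $\Pi\subseteq\PP$ be a general plane and $\Pi^{dp}=\Pi\cap\Pdp$. Then
\[
H^{q}\left(W\times\Pi^{dp},X_{\Pi^{dp}}\right)=0\qquad\text{for }q\leq m+1.
\]
\end{lemma}

\begin{proof}
The set $S=\Pi-\Pi^{dp}$ is finite. We claim that $X_{p}$ has isolated singularities for all $p\in\Pi$. The pairs $(w,p)$ with $X_{p}$ singular at $w$ form an irreducible variety of dimension $N-1$, which maps onto the hypersurface $D$. The union of the positive-dimensional fibers of this map therefore has dimension at most $N-2$. Its image has dimension at most $N-3$, and so misses $\Pi$.

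The base locus $A\subseteq W$ of $\Pi$ is a transverse linear section of dimension $m-3$, empty if $m=2$. Hence $X_{\Pi}$ is a complex manifold of dimension $m+1$. Extend the constant sheaf $\Z$ by zero from $(W\times\Pi)-X_{\Pi}$ to $W\times\Pi$, and let $K$ be the derived direct image of this sheaf on $\Pi$. For open $O\subseteq\Pi$ we have $H^{q}(O;K)=H^{q}(W\times O,X_{O})$.

The space $(W\times\Pi)-X_{\Pi}$ is a bundle of complex affine planes over $W-A$. By the Thom isomorphism and the Lefschetz hyperplane theorem,
\begin{equation}
H^{q}(\Pi;K)=H^{q-4}_{c}(W-A)=H^{q-4}(W,A)=0\qquad\text{for }q\leq m+1. \label{global}
\end{equation}

Now fix $p\in S$. For cohomology with supports there is an exact sequence
\[
\cdots\rightarrow H^{q}_{\{p\}}(\Pi;K)\rightarrow H^{q}_{W\times\{p\}}(W\times\Pi)\overset{\phi_{q}}{\longrightarrow}H^{q}_{X_{p}}(X_{\Pi})\rightarrow\cdots
\]
Take a small ball $O\subseteq\Pi$ about $p$ and a point $t\in O\cap\Psm$. The source of $\phi_{q}$ is $H^{q-4}(W)\cdot\tau$, where $\tau$ is the Thom class of $p$ in $\Pi$. By Poincar\'{e} duality on $X_{\Pi}$, the target is $H_{2m+2-q}(X_{p})=H_{2m+2-q}(X_{O})$. The Thom classes of $p$ and $t$ agree in $H^{4}_{c}(O)$, so the pull-back of $\tau$ is dual to $[X_{t}]\in H_{2m-2}(X_{O})$. Therefore $\phi_{q}$ is the composite
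\[
H^{q-4}(W)\rightarrow H^{q-4}(X_{t})\cong H_{2m+2-q}(X_{t})\rightarrow H_{2m+2-q}(X_{O}).
\]
By 1), the first arrow is bijective for $q\leq m+2$. By 3), the last is bijective for $q\leq m+1$ and injective for $q=m+2$. Hence $H^{q}_{\{p\}}(\Pi;K)=0$ for $q\leq m+2$.

It follows that $H^{q}(\Pi;K)\rightarrow H^{q}(\Pi^{dp};K)$ is onto for $q\leq m+1$, and (\ref{global}) finishes the proof.
\end{proof}

Let $M$ be the local system on $\Psm$ with fibers $H^{m}(W,X_{t})$. It is torsion-free by 1). So the torsion of $H^{m-1}(X_{t})$ comes from $W$, and the cohomology sequence of the pair gives an exact sequence of local systems
\begin{equation}
0\rightarrow L/C\rightarrow M\rightarrow H^{m}_{prim}(W)\rightarrow0. \label{seq}
\end{equation}

\begin{lemma}
\label{M}$H^{0}(\Psm;M)=0$ and $H^{1}(\Pdp;j_{\ast}M)=0$.
\end{lemma}

\begin{proof}
Keep $\Pi$ and $K$ as above, and write $j$ also for the inclusion of $\Pi^{sm}=\Pi\cap\Psm$ in $\Pi^{dp}$. The cohomology sheaf $\mathcal{H}^{q}K$ has stalks $H^{q}(W,X_{p})$. So it is zero for $q<m$, and $\mathcal{H}^{m}K$ equals $M$ on $\Pi^{sm}$.

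We claim that $\mathcal{H}^{m}K=j_{\ast}M$ on $\Pi^{dp}$. The plane meets $D^{0}$ transversely. At $p\in\Pi\cap D^{0}$, the triple $(W\times O,X_{O},X_{t})$ gives an exact sequence
\[
0\rightarrow(\mathcal{H}^{m}K)_{p}\rightarrow M_{t}\rightarrow H^{m}(X_{O},X_{t})=\Z .
\]
The first group lies in the group $M_{t}^{T}$ of invariants. So $M_{t}/M_{t}^{T}$ is a quotient of the cyclic group $M_{t}/(\mathcal{H}^{m}K)_{p}$. It is infinite, because $T$ acts non-trivially on $(L/C)_{\Q}\cong R_{\Q}$. A cyclic group has no proper infinite quotient, so $(\mathcal{H}^{m}K)_{p}=M_{t}^{T}$, as claimed.

The hypercohomology spectral sequence and Lemma \ref{net} now give
\[
H^{0}(\Pi^{sm};M)=H^{m}(\Pi^{dp};K)=0,\qquad H^{1}(\Pi^{dp};j_{\ast}M)\subseteq H^{m+1}(\Pi^{dp};K)=0.
\]
By Zariski's theorem $\pi_{1}(\Pi^{sm})\rightarrow\pi_{1}(\Psm)$ is onto. So restriction from $\Psm$ to $\Pi^{sm}$ is injective on $H^{0}$ and $H^{1}$ of $M$. As in (\ref{NF}), the groups $H^{1}(\,\cdot\,;j_{\ast}M)$ consist of the classes that are locally trivial along $D^{0}$, and restriction preserves this property.
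\end{proof}

We can now prove the bijectivity. Since $H_{1}(\Psm)$ is finite and $C$ is constant and torsion-free, $H^{1}(\Psm;C)=0$. Hence
\[
\iota:H^{1}(\Psm;L)\rightarrow H^{1}(\Psm;L/C)
\]
is injective. By Lemma \ref{M}, the sequence (\ref{seq}) gives an exact sequence
\[
0\rightarrow H^{m}_{prim}(W)\overset{\partial}{\longrightarrow}H^{1}(\Psm;L/C)\rightarrow H^{1}(\Psm;M).
\]
In the notation of (\ref{alpha}), the pair $(\eta,\beta_{a})$ is a relative cocycle. It defines a section of $M$ over $O_{a}$ that lifts $\eta$, and the differences of these lifts are the $c_{ab}$. Thus $\partial\eta=\iota[\alpha_{\eta}]$, up to a universal sign. In particular $\eta\mapsto[\alpha_{\eta}]$ is injective.

Conversely, let $c\in\NF$. Its image in $H^{1}(\Psm;M)$ is locally trivial along $D^{0}$, so it is zero by Lemma \ref{M}. Therefore $\iota c=\iota[\alpha_{\eta}]$ for some $\eta$, and $c=[\alpha_{\eta}]$. This proves Theorem \ref{main}.

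\section{Removing the condition at the nodes}

For $x\in W$ let $\mathbb{T}_{x}\subseteq\PP^{N}$ be the embedded tangent space, and let $N_{x}$ be the vector space of linear forms vanishing on it. In local coordinates at $x$, each $s\in N_{x}$ has a quadratic term $q_{s}$; this is the second fundamental form. Consider the following two conditions.

\smallskip
a) $2\dim(W\cap\mathbb{T}_{x})<m-1$.

b) If $m$ is even, the polynomial $s\mapsto\det q_{s}$ on $N_{x}$ is not a square.

\begin{theorem}
\label{free}Assume (\ref{van}).

i) The group $H^{1}(\Psm;L)/\NF$ is torsion-free.

ii) If a) and b) hold at a general point of $W$, then
\[
H^{m}_{prim}(W;\Z)\cong H^{1}(\Psm;L).
\]
That is, every continuous section of $J$ over $\Psm$ is homotopic to $\alpha_{\eta}$ for a unique integral primitive class $\eta$.

iii) Conditions a) and b) hold whenever $W$ is embedded by the complete linear system of a tensor product of two very ample line bundles.
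\end{theorem}

\begin{proof}
\textit{i)} By (\ref{NF}) the quotient embeds in $H^{0}(D^{0};R^{1}j_{\ast}L)$. By Lemma \ref{prim} the stalks $L_{t}/(T-1)L_{t}=L_{t}/\Z\delta$ of this local system are torsion-free.

\textit{ii)} By \textit{i)} we may use rational coefficients, and we do so throughout this part. For $p\in D^{0}$, the map $L_{t}\cong H_{m-1}(X_{t})\rightarrow H_{m-1}(X_{O})=H_{m-1}(X_{p})$ is onto, with kernel $\Q\delta$. So a class $c\in H^{1}(\Psm;L)$ determines a flat family of classes
\[
z_{p}\in H_{m-1}(X_{p}),\qquad p\in D^{0},
\]
and we must show that it vanishes. The image of $z_{p}$ in $H_{m-1}(W)$ is zero, because $c$ maps into $H^{1}(\Psm;H_{m-1}(W))=0$.

Fix a general $x\in W$. Let $\Lambda=\PP(N_{x})\subseteq\PP$ be the system of hyperplanes tangent at $x$, and let $\Sigma=W\cap\mathbb{T}_{x}$ be its base locus. The open set $\Lambda^{0}=\Lambda\cap D^{0}$ is non-empty. Since $D^{0}$ is connected, it suffices to prove that $z_{p}=0$ for $p\in\Lambda^{0}$.

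We first show that $z_{p}$ has a representative $u\in L_{t}$ with $(u,\delta)=0$. For $m$ odd, subtract a multiple of $\delta$. For $m$ even, $(u,\delta)$ does not depend on the representative. By b), $\det q_{s}$ has an irreducible factor of odd multiplicity. So there is a loop in the cone over $\Lambda^{0}$ along which $\det q_{s}$ has odd winding number. The vanishing cycle is isotopic to a sphere in a real form of the tangent space on which $q_{s}$ is positive definite. The two orientations of that real form correspond, through the determinant of an orthonormal basis, to the two square roots of $\det q_{s}$. Hence transport along the loop sends $\delta$ to $-\delta$. It fixes $z_{p}$, so $(u,\delta)=0$.

By 3), such a $u$ extends to a class $y\in H^{m-1}(X_{O})=H^{m-1}(X_{p})$, and $z_{p}=y\cap[X_{p}]$. Let $Y_{p}$ be the blow-up of $X_{p}$ at its node $x$. Then $z_{p}$ lies in the image of
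\begin{equation}
H^{m-1}(Y_{p})\cong H_{m-1}(Y_{p})\rightarrow H_{m-1}(X_{p}). \label{push}
\end{equation}
The $Y_{p}$ form a smooth projective family $Y\rightarrow\Lambda^{0}$. They are connected; for $m=2$ this is because $\delta\neq0$. The monodromy of a smooth projective family is semisimple (\cite{D}, 4.2.6). So $z_{p}$ is the image under (\ref{push}) of a monodromy-invariant class $v\in H^{m-1}(Y_{p})$. By the global invariant cycle theorem (\cite{D}, 4.1.1), $v$ extends to every smooth compactification of $Y$.

Now consider
\[
Y'=\left\{(w,p)\in(W-\Sigma)\times\Lambda:w\in X_{p}\right\},
\]
which is a projective bundle over $W-\Sigma$. Both $Y$ and $Y'$ are smooth open subsets of the closure of $Y$ in $\mathrm{Bl}_{x}W\times\Lambda$. Resolving the singularities of that closure, we obtain a smooth compactification of $Y$ that contains $Y'$. So the restriction of $v$ to $X_{p}-\Sigma$ extends to $Y'$. The ring $H^{\ast}(Y')$ is generated by $H^{\ast}(W-\Sigma)$ and the hyperplane class of $\Lambda$, and the latter is zero on $X_{p}-\Sigma$. Thus the restriction of $v$ comes from $H^{m-1}(W-\Sigma)$.

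By a), $H_{m}(\Sigma)=H_{m-1}(\Sigma)=0$. The first vanishing makes $H^{m-1}(W)\rightarrow H^{m-1}(W-\Sigma)$ surjective. The second makes
\[
H_{m-1}(X_{p})\rightarrow H_{m-1}(X_{p},\Sigma)\cong H^{m-1}(X_{p}-\Sigma)
\]
injective. Hence $z_{p}=\theta\cap[X_{p}]$ for some $\theta\in H^{m-1}(W)$. Since $z_{p}$ maps to zero in $H_{m-1}(W)$, the product of $\theta$ with the hyperplane class is zero. By the hard Lefschetz theorem $\theta=0$, and so $z_{p}=0$. Therefore $H^{1}(\Psm;L)=\NF$, and Theorem \ref{main} applies.

\textit{iii)} Take products of two sections, one of each factor, both vanishing at $x$. These products lie in $N_{x}$ and have no common zero other than $x$, which gives a). Their quadratic terms span all quadratic forms. The determinant of a general symmetric matrix has degree one in each diagonal entry, so it is not a square. This gives b).
\end{proof}

The example at the end of the next section shows that \textit{ii)} can fail for an arbitrary embedding.

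\section{Primitive classes of lower degree}

Let $E$ be a vector bundle of rank $r$ on $W$, with $1\leq r\leq m$, and put $k=m-r+1$. Let $\pi:\widetilde{W}\rightarrow W$ be the bundle of rank-one quotients of $E$. Assume that $E$ is very ample, that is, $H^{0}(W;E)$ embeds $\widetilde{W}$. In this section $\PP$, $\Psm$, $\Pdp$, $X$ and $L$ refer to that embedding of $\widetilde{W}$.

The points $t\in\Psm$ are the sections of $E$, up to scalars, that are transverse to the zero section. Their zero loci $Z_{t}\subseteq W$ have dimension $k-1$. Let $L_{Z}$ be the local system with fibers $H^{k-1}(Z_{t})/torsion$, and put
\[
H^{k}_{E}(W)=\ker\left(H^{k}(W)\rightarrow H^{k}(Z_{t})\right).
\]
Formulas (\ref{NF}), (\ref{deg}) and (\ref{alpha}), applied to the family $\{Z_{t}\}$, define a group $\NF_{Z}\subseteq H^{1}(\Psm;L_{Z})$, a pairing $\deg$ on it, and a section $\alpha_{\eta}$ for each $\eta\in H^{k}_{E}(W)$.

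\begin{theorem}
\label{lower}Assume, in place of (\ref{van}), that $b_{k-1}(Z_{t})>b_{k-1}(W)$. Then $\eta\mapsto[\alpha_{\eta}]$ is an isomorphism $H^{k}_{E}(W)\rightarrow\NF_{Z}$, and
\[
\int_{W}\eta'\wedge\eta''\wedge c_{r-1}(E)=\deg\left(\alpha_{\eta'},\alpha_{\eta''}\right).
\]
If moreover $k\geq2$ and $E=\bigoplus\mathcal{O}_{W}(d_{i})$ with all $d_{i}\geq2$, then $\NF_{Z}=H^{1}(\Psm;L_{Z})$.
\end{theorem}

For $E=\mathcal{O}_{W}(1)^{\oplus r}$, the Lefschetz theorem shows that $H^{k}_{E}(W)$ is the kernel of multiplication by $h^{m-k+1}$, where $h$ is the hyperplane class. This is the usual primitive cohomology in degree $k$, and the pairing is $r\int_{W}\eta'\wedge\eta''\wedge h^{m-k}$.

\medskip
\begin{proof}
We use the Cayley trick. Let $\xi=c_{1}(\mathcal{O}_{\widetilde{W}}(1))$ and $Q=\ker(\pi^{\ast}E\rightarrow\mathcal{O}_{\widetilde{W}}(1))$, and put $e=c_{r-1}(Q)$. Then $e\equiv\pi^{\ast}c_{r-1}(E)$ modulo $\xi$, and $e$ has degree $(-1)^{r-1}$ on the fibers of $\pi$. On $X_{t}$ the section $t$ takes values in $Q$ and vanishes transversely along $\pi^{-1}(Z_{t})$. Pull-back followed by the Gysin map gives
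\[
\gamma:H^{q}(Z_{t})\rightarrow H^{q+2r-2}(X_{t}),\qquad\text{with}\quad\gamma\left(\theta|_{Z_{t}}\right)=(e\cdot\pi^{\ast}\theta)|_{X_{t}}
\]
for $\theta\in H^{q}(W)$. Setting $G^{q}=\bigoplus_{i=0}^{r-2}\xi^{i}H^{q+2r-2-2i}(W)$, we have
\begin{equation}
H^{q+2r-2}(\widetilde{W})=G^{q}\oplus e\cdot H^{q}(W),\qquad H^{q+2r-2}(X_{t})=G^{q}\oplus\gamma H^{q}(Z_{t}), \label{cayley}
\end{equation}
with $\gamma$ injective. The first equality is the projective bundle formula. For the second, the $\xi^{i}$ and $\gamma$ define a morphism
\[
\bigoplus\nolimits_{i=0}^{r-2}\Z_{W}[-2i]\ \oplus\ \Z_{Z_{t}}[2-2r]\longrightarrow R\pi_{\ast}\Z_{X_{t}}.
\]
It is an isomorphism on stalks, since the fibers of $X_{t}\rightarrow W$ are $\PP^{r-1}$ over $Z_{t}$ and $\PP^{r-2}$ elsewhere.

Note that $\dim\widetilde{W}=k+2r-2$. Take $q=k-1$ in (\ref{cayley}). We find that $\widetilde{W}$ satisfies (\ref{van}), and that $L$ is the sum of $\gamma L_{Z}$ and a constant torsion-free system. So $\gamma$ identifies $H^{1}(\Psm;L_{Z})$ with $H^{1}(\Psm;L)$, and $\NF_{Z}$ with $\NF$. It multiplies the pairing $\deg$ by $(-1)^{r-1}$, because $(\gamma u,\gamma v)=(-1)^{r-1}(u,v)$ by the self-intersection formula.

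Next take $q=k$. We find that $\eta\mapsto\tilde{\eta}=e\cdot\pi^{\ast}\eta$ maps $H^{k}_{E}(W)$ isomorphically onto the middle primitive cohomology of $\widetilde{W}$. On the total space over $\Psm$, the Gysin image of $\eta$ is $\eta\cdot c_{r-1}(Q\otimes\mathcal{O}_{\PP}(1))$. This differs from $\tilde{\eta}$ by a multiple of the hyperplane class of $\PP$, and such a multiple lies in the second step of the Leray filtration. Hence $[\alpha_{\tilde{\eta}}]=\gamma[\alpha_{\eta}]$. Finally $\xi\tilde{\eta}'=0$, so
\[
\int_{\widetilde{W}}\tilde{\eta}'\wedge\tilde{\eta}''=(-1)^{r-1}\int_{W}\eta'\wedge\eta''\wedge c_{r-1}(E).
\]
The first two assertions now follow from Theorem \ref{main} for $\widetilde{W}$.

For the last one we check a) and b) at a point of $\widetilde{W}$ over $x\in W$. The sections of $E$ that vanish to second order at $x$ generate $E$ away from $x$. So the embedded tangent space meets $\widetilde{W}$ only in $\pi^{-1}(x)$, and $2(r-1)<\dim\widetilde{W}-1$ since $k\geq2$. This is a). In a suitable local frame, a section $(s_{1},\ldots,s_{r})$ gives the function $y_{1}s_{1}+\cdots+y_{r-1}s_{r-1}+s_{r}$ near our point $y=0$. Its $2$-jet at $x$ can be prescribed freely. In coordinates $w_{1},\ldots,w_{m}$ at $x$, take $s_{i}=w_{i}$ for $i<r$ and $s_{r}=\lambda w_{r}^{2}+w_{r+1}^{2}+\cdots+w_{m}^{2}$. Along an affine line of sections with these jets, the determinant in b) is a non-zero constant times $\lambda$. So it is not a square, and Theorem \ref{free} applies.
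\end{proof}

\noindent\textit{Example.} Let $W=\PP^{r}$ with $r\geq2$, and let $E$ be the tangent bundle. Then $k=1$, and $\widetilde{W}$ is the variety of incident points and hyperplanes, of dimension $2r-1$. Here $\Psm$ consists of the traceless matrices of size $r+1$ with distinct eigenvalues $\lambda_{0},\ldots,\lambda_{r}$, up to scalars, and $Z_{t}$ is the set of $r+1$ eigenlines. By Theorem \ref{lower}, $\NF\cong H^{1}(\PP^{r})=0$. On the other hand $H^{1}(\Psm;L)=H^{1}(Z;\Z)$, where $Z\rightarrow\Psm$ is the covering on which one eigenvalue $\lambda_{0}$ is marked. The function
\[
f=\prod\nolimits_{i>0}(\lambda_{0}-\lambda_{i})^{r+1}\Big/\prod\nolimits_{i\neq l}(\lambda_{i}-\lambda_{l})
\]
is regular and invertible on $Z$, and has a pole where $\lambda_{1}=\lambda_{2}$. So $df/f$ has a non-zero period, and $H^{1}(\Psm;L)\neq\NF$. Thus in every odd dimension at least $3$, the condition at the nodes is needed in Theorem \ref{main}, and one very ample factor does not suffice in Theorem \ref{free}.

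\section{Consequences for classical normal functions}

Return to the hyperplane sections of $W$, and let $m=2n$. Then $L$ underlies a variation of Hodge structure $L(n)$ of weight $-1$, and $J$ is the family of Griffiths intermediate Jacobians $J^{n}(X_{t})$. Let $\mathrm{ANF}$ be the group of admissible normal functions on $\Psm$, that is, of extensions of $\Z$ by $L(n)$ as admissible variations of mixed Hodge structure \cite{S2}. Each $\nu\in\mathrm{ANF}$ is a section of $J$, and so has a class $[\nu]\in H^{1}(\Psm;L)$.

Let $H^{2n}_{\mathcal{D}}(W;\Z(n))_{prim}$ be the group of Deligne cohomology classes $\zeta$ whose image $\eta\in H^{2n}(W;\Z)$ is primitive. It is an extension of the group $\mathrm{Hdg}^{n}_{prim}(W;\Z)$ of primitive integral Hodge classes by $J^{n}(W)$. Restricting $\zeta$ to the $X_{t}$ gives an admissible normal function $\nu_{\zeta}$, and $[\nu_{\zeta}]=[\alpha_{\eta}]$ up to a universal sign (\cite{BFNP}; \cite{S3}, 1.1; \cite{V}, Ch. 8). The following result needs no hypothesis on the embedding beyond (\ref{van}).

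\begin{theorem}
\label{classical}The map $\zeta\mapsto\nu_{\zeta}$ is an isomorphism from $H^{2n}_{\mathcal{D}}(W;\Z(n))_{prim}$ onto $\mathrm{ANF}$. It induces an isometry
\[
\mathrm{Hdg}^{n}_{prim}(W;\Z)\cong\mathrm{ANF}/J^{n}(W)
\]
between the intersection form and the degree of the Poincar\'{e} bundle.
\end{theorem}

\begin{proof}
If $\nu_{\zeta}=0$, then $\eta=0$ by Theorem \ref{main}, so $\zeta\in J^{n}(W)$. The map $J^{n}(W)\rightarrow J^{n}(X_{t})$ is injective because $L/C$ is torsion-free. Hence $\zeta=0$.

Now let $\nu\in\mathrm{ANF}$. On a punctured disc the class of an admissible normal function is torsion (\cite{S2}, 2.5.4). Since $L_{t}/(T-1)L_{t}$ is torsion-free, $[\nu]\in\NF$. By Theorem \ref{main}, $[\nu]=[\alpha_{\eta}]$ for a unique $\eta\in H^{2n}_{prim}(W;\Z)$.

By Saito's theory \cite{S1}, $H^{1}(\Psm;L_{\Q}(n))$ carries a mixed Hodge structure in which $[\nu]$ lies in $F^{0}$, and the Leray map
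\[
H^{2n}_{prim}(W;\Q(n))\rightarrow H^{1}(\Psm;L_{\Q}(n))
\]
is a morphism of mixed Hodge structures. This morphism is injective, and it is strict for $F$. So $\eta$ is a Hodge class. After subtracting a suitable $\nu_{\zeta}$ we may therefore assume that $[\nu]=0$.

The extension defining $\nu$ then splits as an extension of local systems. By the theorem of the fixed part \cite{SZ}, its global flat sections form a constant subvariation, which is an extension of $\Z$ by $H^{0}(\Psm;L(n))$. Lemma \ref{M} and (\ref{seq}) give $H^{0}(\Psm;L)=C$. So $\nu$ is a constant section with value in $J^{n}(W)$, which proves surjectivity. The statement about the pairings is (\ref{formula}).
\end{proof}

\end{document}
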